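# A short proof that a Sturmian word is determined by its open and closed prefixes

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Luca and Fici proved that a finite or infinite Sturmian word is determined, up to exchanging its letters, by the sequence recording which of its prefixes are closed. With Zamboni, they proved that no larger binary factorial language has this property. We derive both theorems directly from the absence of a pair of factors $aza$, $bzb$. No periods of finite words, palindromes, standard words or Christoffel words are needed. The first theorem is proved from the definitions, without quoting any result.

## 1. Introduction

All words are over $\{a,b\}$. An infinite word is *Sturmian* if it has exactly $n+1$ factors of length $n$ for every $n\ge 0$. A finite word is *Sturmian* if it is a factor of an infinite Sturmian word. We write $\mathit{St}$ for the set of finite Sturmian words. A language is *factorial* if it contains every factor of each of its words.

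A factor is *repeated* in a word if it occurs there at least twice. Occurrences may overlap, and the empty word occurs $|w|+1$ times in $w$. A nonempty finite word is *closed* if some factor occurs in it exactly twice, as a prefix and as a suffix. Otherwise it is *open*. The *oc-sequence* $\mathrm{oc}(w)$ of a finite or infinite word $w$ has $n$-th term $1$ if the prefix of length $n$ is closed, and $0$ if it is open. For example, $\mathrm{oc}(aaba)=\mathrm{oc}(aabb)=1100$.

The main theorem is the following.

**Theorem 1** ([3, Theorem 9], [4, Theorem 14]). *Two finite or infinite Sturmian words with the same oc-sequence are equal up to exchanging $a$ and $b$.*

It is sharp in the following sense.

**Theorem 2** ([4, Theorem 17]). *Every factorial language over $\{a,b\}$ that properly contains $\mathit{St}$ contains two words that have the same oc-sequence and are not equal up to exchanging $a$ and $b$.*

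### Previous proofs

The only earlier proof of Theorem 1 known to me is that of De Luca and Fici [3], which appears with a small variation in [4]. In [4] it consists of four lemmas.

- Lemmas 4 and 5 use periods to show that at most one of the extensions $pa$, $pb$ of a nonempty word $p$ is closed.
- Lemmas 15 and 16 show that at least one is closed if both are Sturmian. The argument distinguishes whether $p$ is open or closed. It rests on a quoted description of special Sturmian words, their special factors, and their relation to standard words ([4, Remark 13]; see de Luca [2]).

The proof of Theorem 2 in [4] uses Fici's classification of the non-strictly bispecial Sturmian words in terms of powers of Christoffel words [5].

### What is new

The statements are not new. The contribution is to prove them without this structure theory.

Call a pair of factors $aza$, $bzb$ of a word a *clash*; here $z$ may be empty. The only property of Sturmian words needed for Theorem 1 is:

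> **(B)** A Sturmian word contains no clash.

This is a special case of the familiar balance property: in two factors of the same length, the numbers of $a$'s differ by at most one.

1. Section 2 deduces Theorem 1 from (B) in two paragraphs. One criterion, valid for all words, decides whether an extension is closed. One comparison of two words from right to left then produces a clash.
2. Section 3 proves (B) from the definition, so nothing is left to a citation. It shortens the classical argument [1], [6, Theorem 2.1.5] by removing the need to prove that $z$ can be taken to be a palindrome. A reader who defines Sturmian words by balance does not need this section for Theorem 1.
3. Section 4 proves Theorem 2. The classification theorem of [5] is replaced by the observation that every proper suffix of $bza$ is a suffix of $aza$.

Several ideas are inherited. The use of the longest repeated prefix comes from [3], and criterion (1) below is a local form of [4, Remark 8]. Finding a clash at the first difference of two words is a standard device [6, Section 2.1]. The two words compared in Section 4 are the ones chosen in [4].

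## 2. Proof of Theorem 1

Let $p$ be any nonempty finite word, let $u$ be its longest repeated prefix, and let $x$ be the letter such that $ux$ is a prefix of $p$. For a letter $c$, the definition says that $pc$ is closed exactly when some prefix of $p$ is repeated in $pc$ but not in $p$. The prefixes not repeated in $p$ are those beginning with $ux$. So $pc$ is closed exactly when $ux$ is repeated in $pc$, that is,

$$pc \text{ is closed} \iff pc \text{ ends with } ux. \tag{1}$$

Now suppose that two distinct Sturmian words have the same first letter and the same oc-sequence, and hence the same length. Take $p$ to be their longest common prefix. Then $pa$ and $pb$ are Sturmian, and they are both open or both closed. By (1), $p$ does not end with $u$. Hence the second occurrence of $u$ in $p$ is followed by a letter. That letter is not $x$, so both $ua$ and $ub$ occur in $p$. Read $u$ and $p$ from right to left until they differ: by symmetry, say that $u$ ends with $az$ and $p$ ends with $bz$. Then $pb$ contains $aza$, as a suffix of $ua$, and ends with $bzb$. This contradicts (B). Since the first letters can always be made equal by exchanging $a$ and $b$ in one of the words, the theorem follows. ∎

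**Example.** For $p=ababb$ we have $u=ab$, which is not a suffix of $p$, so both extensions are open. Here $z=b$, and $pb=ababbb$ contains the clash $aba$, $bbb$.

## 3. Proof of (B)

**Lemma 3.** *If $aza$, $bzb$ is a shortest clash in a word, then no nonempty prefix of $aza$ is a suffix of $bzb$.*

*Proof.* Such a prefix would have the form $atb$ and be shorter than $aza$. So $z$ would begin with $tb$ and end with $at$. Then the suffix $ata$ of $aza$ and the prefix $btb$ of $bzb$ would form a shorter clash. ∎

*Proof of (B).* It suffices to consider an infinite Sturmian word $w$. It has one more factor of each length than of the preceding length. So exactly one factor of each length is *right special*, meaning that it is followed in $w$ by each of the two letters.

Suppose that $aza$, $bzb$ is a shortest clash in $w$, and put $n=|z|+1$. The word $z$ is right special, as is every suffix of a right special factor. Hence the right special factor of length $n$ ends with $z$. By symmetry, say that it is $az$.

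Fix an occurrence of $bzb$, and consider the $n+1$ windows of length $n$ in $w$ that start at its $n+1$ letters. None of them reads $az$: the first begins with $b$, and the others are excluded by Lemma 3. There are only $n$ other factors of length $n$, so two of the windows read the same word. None of the windows is right special, so the content of each determines the content of the next. The cycle between the two equal windows therefore repeats forever. Thus $w$ is ultimately periodic and has a bounded number of factors of each length, a contradiction. ∎

This completes the proof of Theorem 1 from the definitions.

## 4. Proof of Theorem 2

Here, as in [4], we also use the textbook converse of (B): *a finite word with no clash is Sturmian* [6, Propositions 2.1.3 and 2.1.17]. This is the only quoted result used in this note. A *border* of a word is a shorter word that is both a prefix and a suffix of it.

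Let $L\supsetneq\mathit{St}$ be factorial, and let $s$ be a shortest word of $L\setminus\mathit{St}$. Then $s$ contains a clash, but no shorter factor of $s$ does. Choose a shortest clash $aza$, $bzb$ in $s$. Any occurrence of $aza$ and any occurrence of $bzb$ must together reach both ends of $s$. So, by symmetry, we may assume that $s$ begins with $aza$, ends with $bzb$, and contains $aza$ only once.

Write $s=pb$. The word $p$ is Sturmian, so it has a Sturmian extension to the right, which must be $pa$. Thus $pa$ and $pb$ both belong to $L$. We show that both are open.

Both words begin with $aza$, and neither contains it a second time, since $pa$ ends with $bza$. Hence every border of either word is shorter than $aza$.

- A border of $pb$ is a prefix of $aza$ and a suffix of $bzb$. By Lemma 3 it is empty. As $|pb|\ge2$, the word $pb$ is open.
- A border of $pa$ is a proper suffix of $bza$, and hence a proper suffix of the initial $aza$. This gives it an occurrence that is neither the prefix nor the suffix of $pa$. So $pa$ is open.

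Therefore $\mathrm{oc}(pa)=\mathrm{oc}(p)\,0=\mathrm{oc}(pb)$. The words $pa$ and $pb$ are distinct and have the same first letter, so they are not equal up to exchanging $a$ and $b$. ∎

## References

Statement numbers in [3] and [4] refer to the arXiv versions.

[1] E. M. Coven and G. A. Hedlund, Sequences with minimal block growth, *Math. Systems Theory* 7 (1973), 138–153.

[2] Aldo de Luca, Sturmian words: structure, combinatorics, and their arithmetics, *Theoret. Comput. Sci.* 183 (1997), 45–82.

[3] Alessandro De Luca and G. Fici, Open and closed prefixes of Sturmian words, in *Combinatorics on Words (WORDS 2013)*, Lecture Notes in Comput. Sci. 8079, Springer, 2013, 132–142. arXiv:1306.2254.

[4] Alessandro De Luca, G. Fici and L. Q. Zamboni, The sequence of open and closed prefixes of a Sturmian word, *Adv. in Appl. Math.* 90 (2017), 27–45. arXiv:1701.01580.

[5] G. Fici, On the structure of bispecial Sturmian words, *J. Comput. System Sci.* 80 (2014), 711–719. arXiv:1311.4904.

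[6] M. Lothaire, *Algebraic Combinatorics on Words*, Cambridge University Press, 2002. Chapter 2, "Sturmian words", by J. Berstel and P. Séébold.
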